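# Exact limits on local polariton modes and resonant tunneling in absorbing multiple quantum well structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best performance that defects can give to a multiple-quantum-well structure with homogeneous broadening. Any number of defects is allowed, and they may change both the positions and the exciton frequencies of the wells. We find the longest lifetime of a local polariton mode in a sample of given length. We also find, in closed form and for any number of wells $N$, the largest intensity enhancement compatible with a transmittance $T$. It is attained by two detuned Bragg stacks. For an even number of wells with radiative rate $\Gamma$ and broadening $\gamma$, it differs from $(1-T)N\Gamma/2\gamma$ by at most 3. Absorption therefore imposes no optimal length. Identical wells with graded spacing reach the same limit to leading order in $N$, and we obtain the exact leading correction. For published material parameters, the optimal structures exceed the enhancements reported for single defects by factors of three to seven or more.

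## I. Introduction

Excitons in a multiple quantum well (MQW) structure with thick barriers interact only through the light they emit. When the period is half the exciton wavelength, the wells radiate in phase and a wide polariton gap opens [1]. This collective response has been observed in GaAs/AlGaAs [2] and InGaAs/GaAs [3] samples.

A defect can bind a local polariton mode (LPM) inside the gap [4]. Deych, Yamilov, and Lisyansky [5] solved four types of single defect, in which one exciton frequency, one coupling constant, one barrier ($a$-defect), or one well position ($b$-defect) is altered. They showed that resonant tunneling through an LPM, and the accompanying growth of the field, can survive realistic absorption. In InGaAs/GaAs they found an intensity enhancement somewhat above 3, which peaks near 450 wells and then decays. In GaAs/AlGaAs they found an enhancement of about 50 at a transmittance of about 0.4. Later work included inhomogeneous broadening and the refractive index contrast [6]. These studies leave open whether such numbers are set by absorption or by the choice of defect.

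The same equations describe atoms coupled to a waveguide. Chang *et al.* [7] studied a cavity formed by two atomic Bragg mirrors. They showed that its cooperativity grows linearly with the number of atoms and that detuning makes the mirrors mostly dispersive. Such cavities have been realized [8] and analyzed with retardation [9].

Other work addresses optimal design. Placing absorbers near field nodes is a classical device in mirror coatings [10], and it also governs the density of states in lossy gratings [11]. Resonance lifetimes have been optimized for lossless media [12]. Energy conservation yields bounds that hold for any geometry [13], although such bounds need not be attainable.

In this paper we solve the optimization problem over all MQW structures. We borrow from Ref. [13] the idea of comparing absorbed power with the induced polarization, but we apply it well by well and follow the two traveling waves separately. The resulting limits on lifetime, transmittance, and intensity are attained. The optimal structures are two-mirror cavities of the kind considered in Ref. [7]. What is new, to our knowledge, is the exact optimum, the parameters that realize it, and the proof that no other arrangement does better. We then restrict the problem to identical wells and solve it through second order for long structures.

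We keep the model of Ref. [5]. The wells are thin, the barriers are transparent, there is no background index contrast, and the light is weak and normally incident.

## II. Lifetime of defect modes in MQW

Let the wells lie at $z_1<\dots<z_N$, with exciton frequencies $\Omega_n$, radiative rates $\Gamma_n$, and homogeneous broadenings $\gamma_n>0$. Eliminating the exciton polarization gives

$$
E''+k^2E=-ik\sum_n y_nE(z_n)\,\delta(z-z_n),\qquad
\frac1{y_n}=\frac{\gamma_n}{2\Gamma_n}+i\,\frac{\Omega_n^2-\omega^2}{4\Gamma_n\omega}\approx\frac{\gamma_n+i(\Omega_n-\omega)}{2\Gamma_n}. \tag{1}
$$

Here $k=\omega/c$, and $c$ is the speed of light in the barriers. The last form is the usual resonance approximation. We use it in this section only.

Write $E=A+B$ and $E'=ik(A-B)$, so that $A\propto e^{ikz}$ and $B\propto e^{-ikz}$ in each barrier. We define

$$
u=|A|+|B|,\qquad v=|A|-|B|,\qquad S=uv=|A|^2-|B|^2 . \tag{2}
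$$

At real frequency, $u$ and $|v|$ are the field amplitudes at antinodes and nodes, and $S$ is the energy flux. Put $J_n=y_nE(z_n)$ and $1/g_n=\mathrm{Re}\,(1/y_n)$. The values on the left ($-$) and right ($+$) of a well obey

$$
A_+=A_--\tfrac12J_n,\qquad B_+=B_-+\tfrac12J_n,\qquad S_--S_+=|J_n|^2/g_n . \tag{3}
$$

In particular, $|u_--u_+|\le|J_n|$. Suppose that $g_n>0$ and $S_+>0$, and let $s=u/v$ be the standing wave ratio. Equation (3) and the Cauchy–Schwarz inequality give

$$
\frac{u_-^2}{s_-}\ge\frac{u_+^2}{s_+}+\frac{(u_--u_+)^2}{g_n}\ge\frac{u_-^2}{s_++g_n},
\qquad\text{so that}\qquad s_-\le s_++g_n . \tag{4}
$$

This holds for any position and any detuning of the well.

A mode of a finite sample is a solution with $\mathrm{Im}\,\omega=-\kappa$ and no incoming waves. Thus $S<0$ to the left of the sample and $S>0$ to the right. We take an even number of wells with common $\Gamma$ and $\gamma$ and arbitrary $\Omega_n$. We require every barrier to have thickness at least $a\ge0$, and we require $z_N-z_1\le L$. Set $d=L-(N-2)a$.

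Only modes with $\kappa<\gamma$ need attention. For them $g_n=g=2\Gamma/(\gamma-\kappa)>0$, so no well raises $S$ as $z$ increases. In the barriers $S'=(2\kappa/c)(|A|^2+|B|^2)$, and hence $\kappa>0$.

Move leftward from the last well. The flux first vanishes at a point $z_R$ of some barrier, with $N_R$ wells to its right. Until that point, $\rho=|B/A|$ is less than 1. A barrier of thickness $\ell$ multiplies $\rho$ by $e^{2\kappa\ell/c}$. By Eq. (4), a well replaces $\rho$ by at most $f(\rho)$, where

$$
f(x)=x+\frac{g(1-x)^2}{2+g(1-x)}\quad(0\le x\le1),\qquad f(x)=x\quad(x\ge1). \tag{5}
$$

The function $f$ increases and $f(x)/x$ does not. Therefore $f(tx)\le tf(x)$ for $t\ge1$. Define

$$
\rho_1=f(0),\qquad \rho_{n+1}=f\big(e^{2\kappa a/c}\rho_n\big). \tag{6}
$$

By induction, after $n$ wells we have $\rho\le\rho_ne^{2\kappa\delta/c}$, where $\delta$ is the total excess over $a$ of the barriers already crossed. At $z_R$ this gives $1\le\rho_{N_R}e^{2\kappa\ell_R/c}$. Here $\ell_R$ is that excess plus the distance from $z_R$ to the next well on its right. The same argument from the left end gives a point $z_L\le z_R$ and the inequality $1\le\rho_{N_L}e^{2\kappa\ell_L/c}$.

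The excess of all barriers together is at most $d-a$. If $z_L$ and $z_R$ lie in the same barrier, then $N_L+N_R=N$ and $\ell_L+\ell_R\le d$. Otherwise $N_L+N_R<N$ and $\ell_L+\ell_R\le d+a$, and the extra factor is absorbed by $e^{2\kappa a/c}\rho_n\le\rho_{n+1}$. In both cases $1\le\rho_n\rho_{N-n}e^{2\kappa d/c}$ for some $n$.

The ratio $\rho_{n+1}/\rho_n$ does not increase with $n$, so $\rho_n\rho_{N-n}\le\rho_{N/2}^2$. We arrive at

$$
\rho_{N/2}(\kappa)\,e^{\kappa d/c}\ge1 . \tag{7}
$$

The left side increases with $\kappa$. It is below 1 at $\kappa=0$ and exceeds 1 as $\kappa\to\gamma$. Let $\kappa_*$ be the value at which it equals 1. *Every mode of every such structure has $\kappa\ge\kappa_*$.*

*This limit is attained whenever $a>0$ and $L$ are multiples of $\pi c/\Omega_0$.* Take two stacks of $N/2$ wells with $\Omega_n=\Omega_0$ and period $a$, separated by a barrier of thickness $d$. At $\omega=\Omega_0-i\kappa_*$ we have $y_n=g$. Starting from $B=0$ on the right, $B/A$ is real and negative at each well, and Eq. (4) is an equality. The reflection amplitudes therefore follow Eq. (6) exactly. At the center $B/A=\pm1$, so the solution continues to the left as an even or odd mode. The longest-lived LPM thus belongs to a single central $a$-defect containing a whole number of half waves.

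For $a=0$ the recursion gives $\rho_n=ng/(ng+2)$. We then obtain a bound valid for any spacing:

$$
e^{\kappa L/c}\ge1+\frac{2(\gamma-\kappa)}{N\Gamma}. \tag{8}
$$

When $\kappa_*L/c\ll1$, the limiting rate is $\kappa_*\approx\gamma/(1+N\Gamma L/2c)$. The InGaAs/GaAs parameters used in Ref. [5] are $\Omega_0=1.491$ eV, $\Gamma=27\ \mu$eV, and $\gamma=280\ \mu$eV. For 200 wells within the length of the Bragg sample, Eq. (8) shows that no set of defects gives $\kappa<0.46\gamma$.

## III. Transmittance and field enhancement in MQW with arbitrary defects

Now let $\omega$ be real, and let a wave of unit amplitude be incident from the left. The wells may have different $\Gamma_n$ and $\gamma_n$. The exact form of Eq. (1) gives

$$
g_n=\frac{2\Gamma_n}{\gamma_n},\qquad y_n=g_n\cos\phi_n\,e^{i\phi_n},\qquad \tan\phi_n=\frac{\omega^2-\Omega_n^2}{2\gamma_n\omega}. \tag{9}
$$

Thus $g_n$ is independent of frequency and detuning. We seek the largest intensity $I=|E(z_0)|^2$ at a point $z_0$. If $z_0$ is the position of a well, we assign it to either adjacent barrier. Let $G_L$ and $G_R>0$ be the sums of $g_n$ to the left and right of $z_0$, and let $G=G_L+G_R$.

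The modulus $|B|$ is constant in a barrier and changes by at most $|J_n|/2$ at a well. For any two points $z<z'$, Eq. (3) and the Cauchy–Schwarz inequality give

$$
S(z)-S(z')=\sum\frac{|J_n|^2}{g_n}\ge\frac{4\big(|B(z)|-|B(z')|\big)^2}{\sum g_n}, \tag{10}
$$

where the sums run over the wells between them. Write $B_0=|B(z_0)|$ and $S_0=S(z_0)$. In front of the sample, $|B|=|r|$ and $S=1-|r|^2$. Hence

$$
1-S_0\ge|r|^2+\frac{4(B_0-|r|)^2}{G_L}\ge\frac{4B_0^2}{G_L+4}. \tag{11}
$$

The outer inequality also holds when $G_L=0$.

Behind the sample, $B=0$ and $s=1$. If the transmittance is at least $T$, Eq. (10) gives one lower bound on $S_0$. Equation (4) gives $s(z_0)\le1+G_R$, which is a second one. The two bounds are

$$
S_0\ge T+\frac{4B_0^2}{G_R},\qquad S_0\ge\frac{4B_0^2}{G_R^2}+\frac{4B_0^2}{G_R}. \tag{12}
$$

Combining each with Eq. (11), we find $B_0\le B_*$, where

$$
4B_*^2=(1-\bar T)\,\frac{(G_L+4)\,G_R}{G+4},\qquad
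\bar T=\max(T,T_*),\qquad T_*=\frac{G_L+4}{G_L+4+G_R(G+4)} . \tag{13}
$$

Equation (11) also gives $|A(z_0)|^2=S_0+B_0^2\le1+B_0^2G_L/(G_L+4)$. Since $\sqrt I\le|A|+|B|$, we reach the main result. *Every structure with transmittance at least $T$ satisfies $I\le I_{\max}$ at every frequency, where*

$$
\boxed{\ \sqrt{I_{\max}}=\frac12\sqrt{\frac{(1-\bar T)(G_L+4)G_R}{G+4}}+\sqrt{1+\frac{(1-\bar T)\,G_LG_R}{4(G+4)}}\ } \tag{14}
$$

*This value is attained for all $g_n$, all $\omega$, and all $0\le T\le1$, with $T<1$ if the detunings are to be finite.* To show this, we arrange the wells on each side in a stack whose period is $\pi c/\omega$, half a wavelength at the operating frequency. We choose the exciton frequencies so that $\phi_n=\phi_L$ throughout the front stack and $\phi_n=\phi_R$ throughout the rear stack, with

$$
\cos\phi_L=\frac{2B_*}{G_L+4},\qquad \cos\phi_R=\frac{2B_*}{G_R\sqrt{\bar T}} . \tag{15}
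$$

The first number is below 1 because $4B_*^2<G_L+4$. The second is at most 1 because $\bar T\ge T_*$. A half-wave barrier only reverses the signs of $A$ and $B$. Each stack therefore acts as one well whose $y$ is the sum of its $y_n$.

For the rear stack, take a transmitted amplitude $\sqrt{\bar T}$. By Eq. (3), the field in front of it has

$$
|B|=\tfrac12G_R\sqrt{\bar T}\cos\phi_R=B_*,\qquad S=\bar T+4B_*^2/G_R .
$$

For the front stack, take $A_-=1$ and $B_-=-2\cos\phi_L\,e^{-i\phi_L}$. Then $E=-e^{-2i\phi_L}$ and $J=-G_L\cos\phi_L\,e^{-i\phi_L}$. The field behind it has

$$
|B|=\tfrac12(G_L+4)\cos\phi_L=B_*,\qquad S=1-4B_*^2/(G_L+4).
$$

The two fluxes are equal by Eq. (13), so $|A|$ and $|B|$ agree on the two sides. The phase of $B/A$ is matched by the thickness of the central barrier, and the overall phase by linearity. We have thus constructed the scattering solution. After adding half a wavelength to the central barrier if necessary, it contains an antinode, where $I=I_{\max}$.

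For $T\le T_*$ the rear stack is exactly resonant. Equation (14) then reduces to the unconditional maximum $I_{\max}=(1+G_R)^2\,T_*$. The upper bound also survives inhomogeneous broadening in the effective medium description [6]. Averaging over $\Omega_n$ gives $\mathrm{Re}\langle y_n\rangle=\langle|y_n|^2\rangle/g_n\ge|\langle y_n\rangle|^2/g_n$, which only increases the flux lost in Eq. (3).

Consider now an even number of wells with common $\Gamma$ and $\gamma$, so that $G=2N\Gamma/\gamma$. For any division into two stacks,

$$
I_{\max}\le4B_*^2+2\le(1-T)(G+4)/4+2 .
$$

For equal stacks, $I_{\max}\ge(1-\bar T)\,G^2/[4(G+4)]$ and $T_*\le2/G$. The optimum over all structures therefore obeys

$$
-\tfrac32\ \le\ I_{\max}-(1-T)\,\frac{N\Gamma}{2\gamma}\ \le\ 3 . \tag{16}
$$

The enhancement grows linearly with $N$ at every fixed $T<1$. The optimal length found in Ref. [5] is thus a property of that design. There the period is tied to the exciton frequency, and the field of the LPM decays exponentially into the mirrors. Here the period is tied to the operating frequency. All wells of a stack see the same field modulus, and $|B|$ varies linearly along the stack.

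The table evaluates Eq. (14) for equal stacks. For GaAs/AlGaAs we use $\Gamma=67\ \mu$eV and $\gamma=12.6\ \mu$eV, as in Ref. [5].

| Material | $N$ | Required $T$ | $I_{\max}$ | Reported in Ref. [5] |
|---|---|---|---|---|
| GaAs/AlGaAs | 100 | 0.8 | 55 | |
| GaAs/AlGaAs | 100 | 0.4 | 162 | about 50 ($b$-defect) |
| GaAs/AlGaAs | 100 | none | 268 | |
| InGaAs/GaAs | 450 | none | 23 | somewhat above 3 ($a$-defect) |
| InGaAs/GaAs | 1000 | none | 50 | below the value at $N=450$ |

The detunings required by Eq. (15) are modest. In the second row they are $0.53$ meV and $0.33$ meV.

The two detunings coincide when $G_R\sqrt{\bar T}=G_L+4$, and then one kind of well suffices. For example, GaAs/AlGaAs stacks of 39 and 61 wells, detuned by $0.43$ meV, give $T=0.42$ and $I=150$. This is three times the $b$-defect value, with the same wells and nearly the same transmittance.

## IV. MQW with spacing defects only

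The last example uses unequal stacks and so falls short of Eq. (16). We now ask how close identical wells can come when only their positions and the frequency are free. All wells then have $y=\epsilon e^{i\phi}$ with $\epsilon=g\cos\phi$, and $G=Ng$. We keep $g$ fixed and let $N$ grow. In this section $T$ is the actual transmittance. We measure the shortfall by

$$
D=\sqrt{(1-T)G}-2\sqrt I . \tag{17}
$$

For the optimal structures of Sec. III, $D\to0$ at fixed $0<T<1$.

Write $A=|A|e^{i(\psi+\theta)}$ and $B=-|B|e^{i(\psi-\theta)}$. The angle $\theta$ is the optical distance from a node, so the thickness of a barrier can give it any value. In these variables

$$
E=e^{i\psi}(v\cos\theta+iu\sin\theta).
$$

We cross each well continuously, replacing $J_n$ in Eq. (3) by $\tau e^{i\phi}E(z_n)$ with $0\le\tau\le\epsilon$. Joining these intervals gives a variable $\tau$ that runs from $0$ to $m=G\cos\phi$. Both $u$ and $S$ are continuous in $\tau$, and $E$ is constant within each well. Differentiating $|A|$ and $|B|$, we get

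$$
\dot u=u\sin\phi\,\sin\theta\cos\theta-v\cos\phi\,\cos^2\theta,\qquad \dot S=-|E|^2\cos\phi . \tag{18}
$$

For a constant $\eta>0$, define

$$
w=\frac{|E|^2+\eta^2}{2\eta},\qquad
\Psi(u,S)=\sqrt{\Big(1+\frac{\eta^2}{u^2}\Big)\Big(1+\frac{S^2}{\eta^2u^2}\Big)} . \tag{19}
$$

We have $2\eta w=(v^2+\eta^2)\cos^2\theta+(u^2+\eta^2)\sin^2\theta$. It follows that $w\ge v\cos^2\theta$ and $w\ge\Psi u|\sin\theta\cos\theta|$. The latter is an equality when

$$
\tan\theta=\pm\sqrt{\frac{v^2+\eta^2}{u^2+\eta^2}} . \tag{20}
$$

Together with Eq. (18), these relations give

$$
|\dot u|\le|E|\le w,\qquad \dot u\le\frac w\Psi,\qquad |\dot u|\le w\Big(\frac1\Psi+\cos\phi\Big). \tag{21}
$$

The answer involves the function

$$
F(\eta)=\lim_{M\to\infty}\Big[\int_1^M\Psi(u,1)\,du-M\Big]=\big(\eta+\eta^{-1}\big)\,(\mathsf K-\mathsf E). \tag{22}
$$

Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $|\eta^2-1|/(\eta^2+1)$. The second form follows from the substitution $u-u^{-1}=(\eta+\eta^{-1})\cot\vartheta$. The function $F$ vanishes only at $\eta=1$ and diverges as $\eta\to0$ or $\eta\to\infty$.

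*For any sequence of structures of identical wells with $N\to\infty$ and $T\to T_0\in(0,1)$,*

$$
\liminf D\ \ge\ X(T_0)\equiv\min_{\eta>0}\Big[F(\eta)+\sqrt{T_0}\,F\big(\eta/\sqrt{T_0}\big)\Big], \tag{23}
$$

*and there is a sequence for which $D\to X(T_0)$.*

We first prove the inequality. Choose $\eta=\sqrt{(1-T)/G}\,/\cos\phi$. The absorbed power is $P=\cos\phi\int|E|^2d\tau\le1-T$, so

$$
W\equiv\int_0^m w\,d\tau=\frac{P}{2\eta\cos\phi}+\frac{\eta G\cos\phi}{2}\le\sqrt{(1-T)G}. \tag{24}
$$

With $u_0=u(z_0)\ge\sqrt I$, this gives $D\ge W-2u_0$. It suffices to consider a subsequence on which $D$ is bounded above and $\eta\to\eta_0\in[0,\infty]$. On it $u_0\to\infty$.

Fix $M>2$, and let $\tau_1$ and $\tau_2$ be the first and last points at which $u=M$. By Eq. (21) and the Cauchy–Schwarz inequality,

$$
2(u_0-M)\le\int_{\tau_1}^{\tau_2}|E|\,d\tau\le\sqrt{G\,[S(\tau_1)-S(\tau_2)]}. \tag{25}
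$$

Since $D$ is bounded above, $S(\tau_1)-S(\tau_2)\ge1-T-o(1)$. On the other hand, $S$ decreases from $1-|r|^2$ to $T$. Hence $r\to0$, $S\to1$ uniformly on $[0,\tau_1]$, and $S\to T_0$ uniformly on $[\tau_2,m]$.

The middle interval contributes at least $2(u_0-M)$ to $W$. On the first interval $u$ rises from $1+|r|$ to $M$. By the second inequality in Eq. (21), this interval contributes at least $\int_{1+|r|}^M\Psi(u,S(\tau_1))\,du$. That integral would diverge if $\eta_0$ were $0$ or $\infty$, contradicting the boundedness of $D$. So $0<\eta_0<\infty$, and consequently $\cos\phi\to0$.

On the last interval $u$ falls from $M$ to $\sqrt T$. The third inequality in Eq. (21) now shows that it contributes at least $\int_{\sqrt{T_0}}^M\Psi(u,T_0)\,du-o(1)$. Altogether,

$$
\liminf D\ge\int_1^M\Psi(u,1)\,du+\int_{\sqrt{T_0}}^M\Psi(u,T_0)\,du-2M,
$$

with $\eta=\eta_0$. We let $M\to\infty$ and rescale $u$ by $\sqrt{T_0}$ in the second integral. This proves Eq. (23).

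We now construct the optimal sequence. Let $\eta$ be a minimizer in Eq. (23). Choose $\omega>\Omega_0$ so that $\epsilon$ is small, and put $U=(1-T_0)/(2\eta\cos\phi)$, which is of order $1/\epsilon$. Start from a transmitted wave with $u=v=\sqrt{T_0}$ and add wells one at a time on the left. Choose each barrier so that Eq. (20) holds on the right side of the new well.

- Use the minus sign until $u$ first exceeds $U$. Call this value $u_0$, and make the next barrier thick enough to contain an antinode.
- Then use the plus sign until $|B|\le\epsilon^{2/3}$.

At the first well added, $B=0$ and $\theta$ is undefined. That well changes the amplitudes only by $O(\epsilon)$ and does not affect the estimates.

Under Eq. (20), the field at a well is

$$
|E|^2=\frac{\eta^2(u^2+v^2)+2S^2}{u^2+v^2+2\eta^2}.
$$

As long as $S\le2$, the quantities $|E|$, $w$, and $\Psi$ lie between positive constants. For large $u$ they equal $\eta$, $\eta$, and $1$, respectively, up to $O(u^{-2})$. Equation (18) gives $|\dot u|=w/\Psi+O(\epsilon/u)$ on the right side of each well.

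Within a well, $A$ and $B$ are linear in $\tau$, so $0\le\ddot u\le|E|^2/2|B|$. This convexity can only enlarge the step $|\Delta u|$ in the rear mirror. In the front mirror it reduces the step by at most $O(\epsilon^2/|B|)$. Therefore

$$
\epsilon|E|\ge|\Delta u|\ge\frac{\epsilon w}{\Psi}-
\begin{cases}O(\epsilon^2/u)&\text{in the rear mirror},\\[2pt] O(\epsilon^2/|B|)&\text{in the front mirror}.\end{cases} \tag{26}
$$

Each well thus changes $u$ by an amount of order $\epsilon$, and in the front mirror it lowers $|B|$ by an amount of the same order. The construction ends after $N\sim\epsilon^{-2}$ wells, up to a constant factor. The error terms in Eq. (26) sum to $O(\epsilon\ln\epsilon^{-1})$.

For large $u$, a well absorbs the power $\epsilon|E|^2\cos\phi=\eta|\Delta u|\cos\phi\,[1+o(1)]$. Any bounded range of $u$ absorbs only $O(\epsilon)$. Hence $P=2\eta U\cos\phi+o(1)=1-T_0+o(1)$. The same estimate applies at every intermediate stage, which confirms that $S$ stays below 2.

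In any bounded range of $u$, we therefore have $S\to T_0$ in the rear mirror and $S\to1$ in the front mirror. At the entrance $u\to1$. Since $\Psi-1=O(u^{-2})$ uniformly, the Riemann sums converge, and Eq. (26) yields

$$
W\le\sum\Psi|\Delta u|+o(1)=2u_0+X(T_0)+o(1). \tag{27}
$$

Let $A_{\rm in}$ and $B_{\rm in}$ be the amplitudes in front of the sample. Then $|A_{\rm in}|^2=T_0+P+|B_{\rm in}|^2\to1$, so $T\to T_0$. The expression for $W$ in Eq. (24) shows that $\sqrt{PG}\le W$ for any $\eta$. Moreover, $|B_{\rm in}|^2\sqrt G=O(\epsilon^{1/3})$. After normalizing the incident wave, we find

$$
D=\frac{\sqrt{(P+|B_{\rm in}|^2)\,G}-2u_0}{|A_{\rm in}|}\le X(T_0)+o(1).
$$

This completes the proof.

The best structures made of identical wells thus have

$$
I=\frac{(1-T)\,G}{4}-\frac{X(T)}{2}\sqrt{(1-T)\,G}+o\big(\sqrt G\big),\qquad G=\frac{2N\Gamma}{\gamma}. \tag{28}
$$

The constant $X(T)$ is positive, so a second well composition does give a strict advantage. The advantage is small, however. Near $\eta=1$ we have $F\approx(\pi/2)\ln^2\eta$, which gives $X(0.4)\approx0.13$. At this transmittance, the second term of Eq. (28) is about 1% of the first when $G=10^3$.

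## V. Conclusion

We have obtained attainable limits on the three properties of an LPM that absorption degrades: its lifetime, the tunneling it supports, and the field it builds up. The limits hold for any number and combination of defects.

The longest lifetime in a sample of given length is fixed by Eq. (7). It is reached by two resonant Bragg stacks separated by one thick barrier. The largest intensity at a given transmittance is fixed by Eq. (14). It is reached by two stacks whose period matches the operating frequency and whose excitons are detuned according to Eq. (15). This intensity grows without bound as wells are added. With a single kind of well, the graded spacing of Eq. (20) loses only the correction of relative order $N^{-1/2}$ in Eq. (28).

For experiments, the main recommendation is to match the period to the frequency of the LPM and to detune the excitons from it. This should benefit the applications proposed in Ref. [5], such as enhanced optical nonlinearity.

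The results are exact within the model of Eq. (1), and the numerical values are direct evaluations of the formulas. We have not treated index contrast, barrier absorption, higher exciton states, or growth errors, all of which matter in very long samples. For identical wells our result is asymptotic, and the exact optimum at finite $N$ remains open.
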